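\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Charged pion condensation in neutral quark matter with chiral imbalance:\\
a lower onset and the competition with color superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electric neutrality and $\beta$-equilibrium are known to remove charged pion condensation from dense quark matter in the NJL model, and chiral imbalance has been found numerically to restore it. With chiral isospin imbalance alone, the effect was reported for quark chemical potentials $\mu>380$ MeV, with color superconductivity neglected. Here the problem is treated analytically in the same mean-field approximation, with the same parameters and the physical quark mass. It is proved that for every $\mu\ge 300$ MeV there is an interval of chiral isospin chemical potential in which the neutral ground state has a charged pion condensate and nonzero baryon density. The result holds when diquark pairing with any coupling $H\le G$ is included and color neutrality is imposed. It also holds for arbitrarily small scalar coupling $G$, and for massless quarks with $G\le3.5$ GeV$^{-2}$ there is no threshold in $\mu$ at all. The position of the phase and an estimate of the condensate are given in closed form.
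\end{abstract}
\maketitle

\section{Introduction}

Pion condensation (PC) in neutron stars has been discussed since the seventies \cite{migdal}. In the Nambu--Jona-Lasinio (NJL) model, a charged PC phase with nonzero baryon density (the PC$_d$ phase) was found in the chiral limit \cite{ek}, but in neutral matter it does not survive at the physical quark mass \cite{abuki}. Khunjua, Klimenko and Zhokhov showed that chiral imbalance generates this phase \cite{kkz18}, and that it does so in neutral $\beta$-equilibrated matter as well \cite{source,long}. With only a chiral isospin chemical potential, they found the neutral PC$_d$ phase at $\mu>380$ MeV \cite{source}.

At such densities one also expects diquark pairing. The same authors later found that it does not destroy the PC$_d$ phase, either for two colors \cite{two} or for three \cite{csc23,csc24}. Those comparisons were made numerically, for massless quarks and without neutrality constraints. To our knowledge, neutrality, the physical quark mass and color superconductivity have not been treated together in this problem.

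In this paper we include all three and prove that the PC$_d$ phase extends at least down to $\mu=300$ MeV. This corresponds to $\mu_B=900$ MeV, which is below the nucleon mass. The mechanism is Cooper pairing of quarks with antiquarks. It was described at large isospin density by Son and Stephanov \cite{son}, and at nonzero chiral chemical potential by Braguta and Kotov \cite{braguta}. A qualitative picture in terms of chiral Fermi surfaces, and the observation that PC occurs near $\mu\approx\nu_5$, can be found in \cite{two}. What we add is a proof that the Fermi surfaces can be matched exactly in neutral matter with a dynamical mass, and that no chirally broken, color superconducting or mixed state preempts the resulting instability.

\section{The model}

We consider three colors of $u$ and $d$ quarks and massless electrons at zero temperature. The Lagrangian is that of \cite{source}, supplemented by the diquark channel of \cite{csc24}:
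\begin{eqnarray}
{\cal L}&=&\bar q\big[i\gamma^\rho\partial_\rho-m_0+\bar\mu\gamma^0+\nu\tau_3\gamma^0
+\nu_5\tau_3\gamma^0\gamma^5+\mu_5\gamma^0\gamma^5\big]q
+\bar\psi\big(i\gamma^\rho\partial_\rho-\mu_Q\gamma^0\big)\psi\nonumber\\
&&+G\big[(\bar qq)^2+(\bar qi\gamma^5\vec\tau q)^2\big]
+H\sum_{A=2,5,7}(\overline{q^c}i\gamma^5\tau_2\lambda_Aq)(\bar qi\gamma^5\tau_2\lambda_Aq^c).
\end{eqnarray}
As in \cite{source}, $\beta$-equilibrium means $\nu=\mu_Q/2$ and $\bar\mu=\mu+\nu/3$, where $\mu=\mu_B/3$. A color chemical potential shifts $\bar\mu$ by $\mu_8$ for red and green quarks and by $-2\mu_8$ for blue ones. Momenta are cut off at $\Lambda=650$ MeV. We allow
\begin{equation}
0<G\le5.01\ {\rm GeV}^{-2},\qquad 0\le m_0\le5.5\ {\rm MeV},\qquad 0\le H\le G.\label{par}
\end{equation}
The largest values of $G$ and $m_0$ are the physical ones of \cite{long}.

We work in the mean-field approximation with homogeneous condensates. The symmetries reduce these to three nonnegative numbers: the dynamical mass $M$, the charged pion condensate $\Delta$ and the diquark gap $D$ (with $D=0$ if $H=0$). From now on $\Lambda=1$, and
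$$
\kappa=\frac{\pi^2}{6G}\ge\kappa_0=0.77711\ldots,\qquad
\kappa_H=\frac{\pi^2}{6H}\ge\kappa,\qquad
\int_k\equiv\int_{-1}^{1}k^2\,dk .
$$
Here $|k|$ is the momentum and the sign of $k$ is the helicity. The thermodynamic potential (TDP), multiplied by $2\pi^2/3$, is
\begin{equation}
\omega=\kappa\big[(M-m_0)^2+\Delta^2\big]+\kappa_HD^2
-\int_k\Big(\frac13T_{\rm blue}+\frac23T_{\rm rg}\Big)-\frac89\nu^4,\label{tdp}
\end{equation}
where $T$ is half the sum of the moduli of the quasiparticle energies, per color.

Put $a_{u,d}=\bar\mu\pm\nu$ and $h_{u,d}=\nu_5\pm\mu_5$. At $\mu_8=0$, in the two cases listed below, the energies are the eigenvalues of
\begin{equation}
{\cal H}=\begin{pmatrix}r_1&0&M&X\\0&r_2&-X&M\\M&-X&l_1&0\\X&M&0&l_2\end{pmatrix},\qquad
\begin{array}{ll}r_1=k-h_u-a_u,&\quad l_1=-k+h_u-a_u,\\[2pt]
r_2=k+h_d\mp a_d,&\quad l_2=-k-h_d\mp a_d.\end{array}\label{ham}
\end{equation}
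The upper signs, with $X=\Delta$, describe a color without diquark pairing, in the basis $(u_R,d_R,u_L,d_L)$. The lower signs, with $X=D$, describe red and green quarks at $\Delta=0$, in the basis $(u_R,d_L^c,u_L,d_R^c)$. With $\rho^2=M^2+X^2$,
\begin{equation}
\det({\cal H}-\lambda)=\prod_{i=1,2}\big[(r_i-\lambda)(l_i-\lambda)-\rho^2\big]
+X^2(r_1-r_2)(l_1-l_2).\label{det}
\end{equation}
When $\Delta$ and $D$ are both nonzero we need only one fact, which follows from Eqs.~(21)--(25) of \cite{csc24}: at $\bar\mu=\nu=\mu_8=0$ the red-green spectrum depends on them only through $\Delta^2+D^2$.

The TDP is concave in the chemical potentials and strictly concave in $\nu$. Local electric and color neutrality, $\partial_\nu\omega=\partial_{\mu_8}\omega=0$, therefore selects its maximum over $\nu$ and $\mu_8$. As in \cite{ek}, the neutral ground state is the global minimum of the TDP under the neutrality constraint, that is, the global minimum of
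\begin{equation}
\hat\omega(M,\Delta,D)=\max_{\nu,\mu_8}\omega .
\end{equation}
A mixture of phases with volume fractions $v_i$ that is neutral only as a whole has the TDP $\max_{\nu,\mu_8}\sum_iv_i\omega_i$.

\section{Phase diagram}

We say that a point $(\mu,\nu_5,\mu_5)$ belongs to the neutral PC$_d$ phase if every global minimum of $\hat\omega$ has $\Delta\ne0$ and $n_B>0$, and lies strictly below every neutral mixture of phases with $\Delta=0$. The result of the paper is the following.

\medskip\noindent
{\it For any parameters (\ref{par}), the interior of the neutral PC$_d$ phase contains
\begin{itemize}
\item[(a)] a point with $\mu_5=0$ for every $\mu\ge300$ MeV;
\item[(b)] the whole ray $\mu_5=0$, $\nu_5\approx0.931\mu$, $0<\mu\le300$ MeV, provided that $m_0=0$ and $G\le3.5$ GeV$^{-2}$;
\item[(c)] a point $(\mu,\nu_5,\mu_5)\approx(356,306,111)$ MeV, at which no Fermi momentum of the normal state exceeds $\Lambda$.
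\end{itemize}}

We first construct normal states with matched Fermi surfaces. We then show that they are the best states with $\Delta=0$ and that they are unstable. Finally we solve the neutrality condition.

\subsection{Matched Fermi surfaces}

At $\Delta=D=0$ the upper quark branches are
\begin{equation}
e_u=\sqrt{(k-h_u)^2+M^2}-a_u,\qquad e_d=\sqrt{(k+h_d)^2+M^2}-a_d .
\end{equation}
They vanish at $k=h_u\pm p_u$ and $k=-h_d\pm p_d$, where $p_f=\sqrt{a_f^2-M^2}$. Two of these Fermi surfaces coincide, with opposite slopes, if
\begin{equation}
2\nu_5=\sqrt{(\bar\mu+\nu)^2-M^2}+\sqrt{(\bar\mu-\nu)^2-M^2}.\label{match}
\end{equation}
Their common momentum is $b=h_u-p_u=p_d-h_d$. The other two Fermi momenta are $k_u=2p_u+b$ and $k_d=2p_d-b$.

It is convenient to take $(b,k_u,k_d)$ as independent variables. They fix $p_f$ and $h_f$. We restrict them to the region
\begin{equation}
{\cal R}:\qquad b=0.09+0.31s,\qquad k_u\ge0.75+0.13s,\qquad k_d\ge0.95+0.05s,\qquad0\le s\le1,\label{reg}
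\end{equation}
in which $p_u\ge0.24$ and $p_d\ge0.52$. With $x=k-h$ and $E=\sqrt{x^2+\rho^2}$, define
\begin{equation}
g(a,h;\rho)=\int_k\big[\max(a,E)-\max(a,|x|)\big],\qquad
J(a,h)=\int_k\frac{\theta(|x|-a)}{|x|}.
\end{equation}
Both are nonincreasing in $a$. From (\ref{tdp}) and (\ref{ham}), at $\mu_8=0$,
\begin{equation}
f(\rho)\equiv\omega(\rho,0,0)-\omega(0,0,0)=\kappa\rho(\rho-2m_0)-\sum_{f=u,d}g(a_f,h_f;\rho).\label{f}
\end{equation}
In Appendix A it is proved that everywhere in ${\cal R}$, and for any $a_f\ge p_f$,
\begin{equation}
\sum_fJ(p_f,h_f)\le1.156,\qquad f''(\rho)>0\ \ (\rho\le0.1),\qquad
f(\rho)\ge4.7\cdot10^{-4}\ \ (\rho\ge0.1).\label{bounds}
\end{equation}

At fixed Fermi momenta the gap equation $f'(M)=0$ reads
\begin{equation}
2\kappa\Big(1-\frac{m_0}{M}\Big)=\sum_f\int_k\frac{\theta(|k-h_f|-p_f)}{\sqrt{(k-h_f)^2+M^2}} .
\end{equation}
For $m_0>0$ the left side increases with $M$ towards $2\kappa$. The right side decreases and is at most $1.156$. So there is a unique solution $M_0$, it is continuous on ${\cal R}$, and $M_0\le m_0/(1-0.578/\kappa)\le0.0331$. For $m_0=0$ we take $M_0=0$.

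Now set $a_f=\sqrt{p_f^2+M_0^2}$ and $\mu_8=0$. This assigns to each point of ${\cal R}$ a set of chemical potentials obeying (\ref{match}), and
\begin{equation}
0\le\varepsilon\equiv\bar\mu-\nu_5=\frac12\sum_f(a_f-p_f)\le\frac{M_0^2}{4}\Big(\frac1{p_u}+\frac1{p_d}\Big)\le0.0017 .\label{eps}
\end{equation}
With $\bar k_f=\min(k_f,1)$, the densities in the state $(M_0,0,0)$ are $n_u=(\bar k_u^3-b^3)/2\pi^2$, $n_d=(\bar k_d^3+b^3)/2\pi^2$ and $n_e=(a_d-a_u)^3/3\pi^2$. This state is color neutral. It is electrically neutral if
\begin{equation}
N\equiv2\bar k_u^3-\bar k_d^3-3b^3-2(a_d-a_u)^3=0.\label{neut}
\end{equation}

\subsection{Chiral symmetry breaking and color superconductivity}

Let us show that at these chemical potentials
\begin{equation}
\omega(M,0,D)\ge\omega(M_0,0,0)\equiv\omega_0\qquad\mbox{for all }M,\ D.\label{best}
\end{equation}
By (\ref{bounds}), $M_0$ is the global minimum of $f$, and $f(M_0)\le f(0)=0$. This settles the case $D=0$.

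For $D\ne0$ put $\rho^2=M^2+D^2$ and $\delta=\int_k[T_{\rm rg}(M,D)-T_{\rm rg}(\rho,0)]$. Since $\kappa_H\ge\kappa$ and $M\le\rho$, Eq.~(\ref{tdp}) gives
\begin{equation}
\omega(M,0,D)-\omega(0,0,0)\ge\frac13f(M)+\frac23f(\rho)+\frac13\big(\kappa D^2-2\delta\big).\label{mix}
\end{equation}
In Appendix B it is proved that
\begin{equation}
\delta\le\frac{4\varepsilon D}{3\rho}\quad(\mbox{all }\rho),\qquad\quad
\delta\le26\,\varepsilon D^2\quad(\rho\le0.1).\label{delta}
\end{equation}
For $\rho\le0.1$ the last term of (\ref{mix}) is thus nonnegative, and the right side is at least $f(M_0)$. For $\rho\ge0.1$ the last term is at least $\kappa_0D^2/3-0.0152D\ge-2.3\cdot10^{-4}$, while $\frac23f(\rho)\ge3.1\cdot10^{-4}$. The right side then exceeds $f(M_0)/3\ge f(M_0)$. This proves (\ref{best}).

\subsection{Pion condensate and baryon density}

Suppose that (\ref{neut}) holds, and denote the corresponding value of $\nu$ by $\nu_0$. A maximum over $(\nu,\mu_8)$ is not smaller than the value at $(\nu_0,0)$. Hence, by (\ref{best}), every neutral state or neutral mixture with $\Delta=0$ has a TDP of at least $\omega_0$. We now find a locally neutral state below $\omega_0$.

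Take $(M_0,\Delta,0)$. It is neutral at $\mu_8=0$ and some $\nu=\nu_\Delta$. By strict concavity, $\nu_\Delta\to\nu_0$ as $\Delta\to0$. Since $\omega(M_0,0,0)\le\omega_0$ at $\nu=\nu_\Delta$,
\begin{equation}
\hat\omega(M_0,\Delta,0)-\omega_0\le\kappa\Delta^2-\int_k\big[T(\Delta)-T(0)\big]_{\nu=\nu_\Delta}.\label{inst}
\end{equation}

Write ${\cal H}$ in the eigenbasis of its $\Delta=0$ part. Deleting off-diagonal blocks of a Hermitian matrix does not increase ${\rm Tr}|{\cal H}|=2T$. Deleting all off-diagonal elements shows that the integrand in (\ref{inst}) is nonnegative.

Next, keep only the element between the branches $e_u$ and $e_d$. It equals $t\Delta$, where $t=\sin[(\theta_d-\theta_u)/2]$, $\theta_f\in[0,\pi]$ and $\cos\theta_{u,d}=(k\mp h_{u,d})/(e_{u,d}+a_{u,d})$. Wherever $e_u$ and $e_d$ have opposite signs, this gives
\begin{equation}
T(\Delta)-T(0)\ge\sqrt{\xi^2+t^2\Delta^2}-|\xi|,\qquad\xi=(e_d-e_u)/2 .
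\end{equation}
At $\nu=\nu_0$ the signs are opposite for all $k\ne b$ in a small interval $I$ around $b$. There $\xi$ has a simple zero at $k=b$, and $t\neq0$ because $\cos\theta_u<0<\cos\theta_d$. Since $b\ne0$, Fatou's lemma yields
\begin{equation}
\liminf_{\Delta\to0}\frac1{\Delta^2}\int_k\big[T(\Delta)-T(0)\big]_{\nu=\nu_\Delta}
\ge\int_I\frac{k^2t^2}{2|\xi|}\bigg|_{\nu=\nu_0}dk=\infty .
\end{equation}
So $\hat\omega(M_0,\Delta,0)<\omega_0$ for small $\Delta>0$, however weak the coupling $G$ is.

Both $\hat\omega(M_0,\Delta,0)$ and $\min_{M,D}\omega(M,0,D)$, the latter taken at $(\nu_0,0)$, are continuous in $(\mu,\nu_5,\mu_5)$. The strict inequality between them therefore persists in a neighborhood of the point. In this neighborhood every neutral ground state has $\Delta\ne0$. A ground state exists because $\hat\omega$ grows quadratically at large condensates.

It remains to show that such a ground state $\phi=(M,\Delta,D)$ has $n_B>0$. Let $\omega^{(0)}$ be the TDP at $\mu=\nu=\mu_8=0$. There (\ref{det}) is biquadratic in $\lambda$ and gives
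\begin{equation}
T^2=2S+2\sqrt{S^2-4\nu_5^2\big[(k-\mu_5)^2+X^2\big]},\qquad S=(k-\mu_5)^2+\nu_5^2+M^2+X^2 .
\end{equation}
Here $X^2=\Delta^2$ for blue quarks and $X^2=\Delta^2+D^2$ for red and green ones. Passing to $\phi'=(\sqrt{M^2+\Delta^2},0,D)$ keeps $S$ and lowers $X$. It also does not increase $(M-m_0)^2+\Delta^2$. Hence $\omega^{(0)}(\phi)\ge\omega^{(0)}(\phi')$.

The TDP is concave in $(\mu,\nu,\mu_8)$, and by charge conjugation it is even under their simultaneous reversal. So it is maximal at the origin, and $\omega^{(0)}(\phi')\ge\hat\omega(\phi')$. If the neutral state $\phi$ had $n_B\propto-\partial_\mu\omega\le0$, concavity would give $\hat\omega(\phi)\ge\omega^{(0)}(\phi)$. Then $\hat\omega(\phi)\ge\hat\omega(\phi')$, which is impossible because $\phi'$ has no pion condensate.

Thus {\it every solution of (\ref{neut}) in ${\cal R}$ is an interior point of the neutral PC$_d$ phase}.

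\subsection{Chiral isospin imbalance alone}

Let $\mu_5=0$, so that $h_u=h_d=\nu_5$. In terms of $w=\nu_5+b/3$ one has $k_u=2w-5b/3$ and $k_d=2w+b/3$. Also $a_d^2-a_u^2=4b\nu_5$, whence $a_d-a_u=2b\nu_5/(\nu_5+\varepsilon)$. Using (\ref{eps}), and $\nu_5\ge0.425$ in ${\cal R}$, we get
\begin{equation}
N=2\bar k_u^3-\bar k_d^3-\gamma b^3,\qquad18.8\le\gamma\le19,\qquad w\le\mu\le w+0.0017.\label{N0}
\end{equation}

Fix any $\mu_*\ge300$ MeV and let $w$ run over $[\mu_*-0.0017,\mu_*]$, so that $w\ge0.4598$. For each $w$, let $b$ grow from $0.095$ until either $b=0.4$ or $k_u=0.75+0.13s$. This domain lies in ${\cal R}$: at $b=0.095$ one has $k_u\ge0.7612$ and $k_d\ge0.9512$, and $k_d$ grows with $b$ faster than its lower bound in (\ref{reg}). On the two boundaries in $b$ the sign of $N$ is as follows.
\begin{itemize}
\item At $b=0.095$ we have $\bar k_d\le1.25\,\bar k_u$. So $N\ge(2-1.25^3)\,0.761^3-19\cdot0.095^3>0$.
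\item If the upper boundary is $b=0.4$, then $\bar k_d=1$ and $N\le1-18.8\cdot0.4^3<0$.
\item If the upper boundary is $k_u=0.75+0.13s$, then $s\ge0.03$ and $k_d=0.93+0.75s>2^{1/3}k_u$. So $N<0$ when $k_d\le1$. When $k_d>1$, H\"older's inequality gives
$$
2k_u^3\le(0.9+0.53b)^3\le\big(0.9^{3/2}+0.53^{3/2}/\sqrt{18.8}\big)^2(1+18.8b^3)<1+18.8b^3,
$$
and again $N<0$.
\end{itemize}
By (\ref{N0}), $\mu\le\mu_*$ on one boundary in $w$ and $\mu\ge\mu_*$ on the other. The Poincar\'e--Miranda theorem states that two continuous functions on a rectangle, each changing sign between its own pair of opposite sides, have a common zero. After rescaling $b$ our domain is a rectangle, so there is a point with $N=0$ and $\mu=\mu_*$. This proves (a).

In the chiral limit $\varepsilon=0$, and the position of this point is given by
\begin{equation}
\nu_5=\mu-\frac b3,\qquad\nu=-b,\qquad
2\min\Big(1,2\mu-\frac{5b}3\Big)^3-\min\Big(1,2\mu+\frac b3\Big)^3=19b^3.\label{line}
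\end{equation}
At $\mu=500$ MeV this gives $\nu_5=425$ MeV, the middle of the window $400$--$450$ MeV found numerically in \cite{source}. Note that $k_d$ exceeds the cutoff there. All Fermi momenta are below the cutoff only for $\mu\le314$ MeV, which is inside the new range. In that case
\begin{equation}
b=y\nu_5,\qquad11y^3-3y^2+18y-4=0,\qquad y\approx0.2237,\qquad\nu_5=\frac{\mu}{1+y/3}\approx0.931\mu.\label{ray}
\end{equation}

To prove (b), take any point of the ray (\ref{ray}) with $0<\mu\le300$ MeV. The state with $M_0=0$ is neutral and obeys (\ref{match}). The integrand of $g$ is at most $\rho^2/[2\max(a,|x|)]$. With $p_{u,d}=(1\mp y)\nu_5$ this gives
$$
\frac2{\rho^2}\sum_fg\le\sum_f\Big[1-\nu_5^2-\frac{p_f^2}3+\nu_5^2\ln\frac{1-\nu_5^2}{p_f^2}\Big]
\le2-2.7\nu_5^2-2\nu_5^2\ln(0.949\,\nu_5^2)<2.21 .
$$
For $G\le3.5$ GeV$^{-2}$ one has $2\kappa>2.22$, so $f\ge0$. Moreover $l_1=l_2$ in the red-green sector, so $\delta=0$ by (\ref{det}). Then (\ref{mix}) gives (\ref{best}), and the previous subsection applies unchanged.

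\subsection{Both forms of chiral imbalance and the size of the condensate}

Now take $b=0.4$ and $k_d=1$. Since $0\le(p_d-p_u)-(a_d-a_u)\le2\varepsilon$, one finds $N<-0.01$ at $k_u=0.88$ and $N>0.02$ at $k_u=0.89$. So $N$ vanishes in between. At that point $\mu=(a_u+2a_d)/3\approx356$ MeV, $\nu_5=(h_u+h_d)/2\approx306$ MeV and $\mu_5=(h_u-h_d)/2\approx111$ MeV. This proves (c).

The following estimate is not part of the proof, but it shows what $\mu_5$ does. In the chiral limit, at $\bar\mu=\nu_5$ and $M=D=0$, the gap equation is
$$
2\kappa=\int_k\frac1{\sqrt{(k-b)^2+\Delta^2}}+\int_k\frac{\theta(E_c-2\nu_5)}{E_c},\qquad
E_c=\sqrt{(k-c)^2+\Delta^2},\qquad c=\frac{k_u-k_d}2 .
$$
For $\Delta\ll b$ its solution is
\begin{equation}
\Delta\simeq2\sqrt{1-b^2}\,\exp\Big[-\frac32-\frac{2\kappa-1-J(2\nu_5,c)}{2b^2}\Big],\qquad b=\mu_5-\nu.\label{gap}
\end{equation}
Let us evaluate it at the physical $G$, neglecting the effect of $\Delta$ on the neutrality condition. On the line (\ref{line}) it gives about $30$ MeV at $\mu=500$ MeV, $1.5$ MeV at $\mu=380$ MeV and only $10$ eV at $\mu=300$ MeV. This suggests that $380$ MeV is the value at which the phase becomes too narrow for a numerical scan. A positive $\mu_5$ enlarges the common Fermi surface, and at the point (c) the same formula gives about $65$ MeV.

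\section{Summary and Conclusions}

We have proved that in the mean-field NJL model chiral isospin imbalance alone generates the PC$_d$ phase in neutral $\beta$-equilibrated matter for every $\mu\ge300$ MeV. The earlier numerical onset was $380$ MeV. The proof covers the physical quark mass, color neutrality and diquark couplings up to $H=G$. It does not assume that phases with several condensates are absent. The phase is attached to the surface (\ref{match}) and survives at arbitrarily weak coupling. For massless quarks with $G\le3.5$ GeV$^{-2}$ it exists for all $\mu>0$.

The result concerns homogeneous condensates at zero temperature, with a sharp cutoff and with the chiral imbalance treated as given. We have not determined the width of the interval in $\nu_5$, nor whether other condensates accompany $\Delta$ in the ground state. By the estimate (\ref{gap}), at $\mu_5=0$ the condensate near $300$ MeV is too small to affect a neutron star. With $\mu_5\approx110$ MeV it reaches tens of MeV already at $\mu\approx356$ MeV, so matter with both forms of imbalance is the natural case for a study of the equation of state.

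\appendix
\section{Proof of the bounds (\ref{bounds})}

Put $\tilde g(\rho)=\sum_fg(p_f,h_f;\rho)$ and $q(\rho)=\kappa_0\rho(\rho-11/650)$. For $\rho\ge0.1$ we have $f\ge F\equiv q-\tilde g$. Below, $E_a=\sqrt{a^2+\rho^2}$, and $z=\sqrt{a^2-\rho^2}$ when $\rho\le a$.

{\it 1. Reduction to a segment.} Raising $k_f=a+h$ at fixed $b$ raises $a=p_f$ and $h=h_f$ equally, and
$$
(\partial_a+\partial_h)g=I_+-I_-,\qquad I_+=\int_k\theta(x-a)\Big(1-\frac xE\Big),\qquad
I_-=\int_k\theta(a-x)\theta(E-a)\Big(1+\frac xE\Big).
$$
We claim that $I_+\le I_-$ for $\rho\le0.8$. If $k_f\ge1$, then $I_+=0$. Otherwise $I_+\le0.193\,(1-a/E_a)$, because $k_f\ge0.75$.

For $\rho\le a$, keep only $z<x<a$ in $I_-$. Both $k^2$ and $1+x/E$ increase there. The Chebyshev and Jensen inequalities give
$$
I_-\ge(h+a/2)^2\big[(a-z)+(E_a-a)\big]\ge2a(h+a/2)^2(1-a/E_a).
$$
The factor $2a(h+a/2)^2$ increases with $k_f$ and is log-concave in $s$ when $k_f$ is at its lower bound. Its values at $s=0$ and $s=1$ show that it exceeds $0.22$ for both flavors.

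For $a<\rho\le0.8$ we have $I_+\le0.138$, since $a\ge0.24$. Keeping only $|x|<a$ gives $I_-\ge(k_f^3-b^3)/3\ge0.140$. The claim follows.

So for $\rho\le0.8$ it suffices to bound $\tilde g$ on the segment where both inequalities in (\ref{reg}) are equalities:
\begin{equation}
(p_u,h_u)=(0.33-0.09s,\ 0.42+0.22s),\qquad(p_d,h_d)=(0.52+0.18s,\ 0.43-0.13s).\label{seg}
\end{equation}

{\it 2. The range $\rho\le0.2$.} For $|x|>a$ use $E-|x|\le\rho^2/2|x|$. For $z<|x|<a$ bound the convex function $E-a$ by its chord. On the segment this gives
$$
\frac{2g}{\rho^2}\le J+(h^2+a^2)\Big(1-\frac za\Big),\qquad J=1-3h^2-a^2+h^2\ln\frac{1-h^2}{a^2}.
$$
The logarithm is at most $2.33$ for $u$ and $1.11$ for $d$. With $\tau=25\rho^2\le1$, convexity in $\rho^2$ gives $1-z/a\le0.448\tau$ for $u$ and $1-z/a\le0.077\tau$ for $d$. The resulting bounds are linear in $\tau$ and quadratic in $s$. At the ends of the range of $\tau$ they are
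$$
\begin{array}{lll}
\tau=0:\quad&1-0.67h_u^2-p_u^2\le0.773,&1-1.89h_d^2-p_d^2\le0.383,\\[2pt]
\tau=1:&1-0.222h_u^2-0.552p_u^2\le0.901,\quad&1-1.813h_d^2-0.923p_d^2\le0.419 .
\end{array}
$$
Hence $2\tilde g/\rho^2\le1.156+4.1\rho^2$ throughout ${\cal R}$. The limit $\rho\to0$ gives the first bound in (\ref{bounds}). We also obtain $F\ge0.047\rho^2$ on $[0.1,0.2]$, and $F(0.2)\ge0.002$.

{\it 3. Convexity.} For $\rho<a$, direct differentiation gives
$$
\partial_\rho^2g\le\int_k\theta(|x|-z)\frac{x^2}{E^3}+\frac{2(h^2+z^2)\rho^2}{az}
\le J+2\Big(1+\frac{h^2}{a^2}\Big)\rho^2\Big[\frac a{a+z}+\frac az\Big].
$$
For $\rho\le0.1$ and $a\ge0.24$ the square bracket is below $1.625$. In ${\cal R}$ we have $h_u/a_u\le8/3$ and $h_d/a_d\le1$. So $\sum_f\partial^2_\rho g\le1.49<2\kappa_0$, which is the second bound.

{\it 4. The range $\rho\ge0.2$.} For $a+h\le1$ the integral $g$ is elementary:
\begin{eqnarray}
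g&=&\Big[E^3\Big(\frac x4+\frac{2h}3\Big)+\frac12\Big(h^2-\frac{\rho^2}4\Big)\Big(xE+\rho^2{\rm arsinh}\frac x\rho\Big)\Big]_{x=-1-h}^{x=1-h}
-\frac12-\frac{(h+a)^4+(h-a)^4}{12}\nonumber\\
&&+\,\theta(a-\rho)\Big[\frac{az^3}6+\Big(h^2-\frac{\rho^2}4\Big)\Big(az-\rho^2{\rm arsinh}\frac z\rho\Big)\Big].
\end{eqnarray}
The table lists its values at the ends of the segment, rounded up, and those of $q$, rounded down.
\begin{center}
\begin{tabular}{l|ccccc}
\hline
$\rho$&0.3&0.4&0.5&0.6&0.8\\\hline
$q$&0.0659&0.1190&0.1877&0.2718&0.4868\\
$g_u$, $s=0$&0.0355&0.0682&0.1067&0.1491&0.2427\\
$g_d$, $s=0$&0.0198&0.0387&0.0673&0.1091&0.2027\\
$g_u$, $s=1$&0.0453&0.0823&0.1229&0.1664&0.2603\\
$g_d$, $s=1$&0.0154&0.0298&0.0511&0.0808&0.1682\\\hline
lower bound on $F$, all $s$\ &0.003&0.004&0.009&0.009&0.037\\\hline
\end{tabular}
\end{center}
The last row is obtained as follows. On the segment, $\tilde g$ equals the convex function $\sum_f\int_k\max(p_f,E)$ of $s$, minus $1+(k_u^4+k_d^4+2b^4)/12$. If $v=(1-s)v_0+sv_1$ with $0\le v_0\le v_1$, then $v^4$ lies below its chord by at most $s(1-s)(v_1-v_0)^2(v_0^2+2v_0v_1+3v_1^2)$. Applying this to $k_u$, $k_d$ and $b$ gives
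$$
F\ge(1-s)F|_{s=0}+sF|_{s=1}-0.017\,s(1-s),
$$
and we minimize the right side over $s$.

Finally, $\tilde g$ is convex in $\rho$. Between neighboring nodes $\rho_1$ and $\rho_2$, the function $F$ is therefore at least its chord minus $\kappa_0(\rho-\rho_1)(\rho_2-\rho)$. This gives $F\ge5\cdot10^{-4}$ on $[0.2,0.3]$ and $F\ge10^{-3}$ on $[0.3,0.8]$. For $\rho\ge0.8$, the inequality $\tilde g'\le4/3$ gives $F\ge F(0.8)-0.004$. Together with step 2, this proves the third bound.

\section{Proof of the bounds (\ref{delta})}

Take (\ref{ham}) with the lower signs, so that $l_2-l_1=2\varepsilon$. Rotate the last two components through the angle $\arcsin(D/\rho)$, so that the off-diagonal block becomes $\rho$ times the unit matrix. The result differs from ${\cal H}(\rho,0)$ by a matrix whose only nonzero eigenvalues are $\pm2\varepsilon D/\rho$. By the triangle inequality for the trace norm, $T$ changes by at most $2\varepsilon D/\rho$. Since $\int_k1=2/3$, the first bound follows.

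For the second bound, vary $D^2$ at fixed $\rho\le0.1$. Only the constant term $2\varepsilon(r_2-r_1)D^2$ of the polynomial (\ref{det}) changes. Its roots $\lambda_1\le\dots\le\lambda_4$ obey
$$
\frac{\partial\lambda_i}{\partial D^2}=-\frac{2\varepsilon(r_2-r_1)}{\prod_{j\ne i}(\lambda_i-\lambda_j)} .
$$
Thus $\lambda_1$ rises, $\lambda_4$ falls and the trace is fixed. So $T$ can increase only on the set $K$ of momenta where $\lambda_2<0<\lambda_3$. There, using $\lambda_4-\lambda_1\ge r_2-r_1$,
$$
\frac{\partial T}{\partial D^2}=-\frac{\partial(\lambda_1+\lambda_2)}{\partial D^2}\le2\varepsilon Y,\qquad
Y=\frac1{\lambda_3-\lambda_2}\Big[\frac1{\lambda_3-\lambda_1}+\frac1{\lambda_4-\lambda_2}\Big].
$$
It remains to show that $\int_Kk^2Y\,dk\le13$. In ${\cal R}$ we have $r_1\le k-b-0.48$, $r_2\ge k-b+1.04$ and $|l_i+k-b|\le0.004$. By Weyl's inequality, each eigenvalue is within $\rho\le0.1$ of the corresponding ordered diagonal element. There are three ranges of $k$.

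(i) $|k-b|\ge0.38$. Cauchy interlacing with the block ${\rm diag}(l_1,l_2)$ gives $\lambda_2\le-0.376$ or $\lambda_3\ge0.376$. So $Y\le2/0.376^2$ on $K$, and the contribution is below $9.5$.

(ii) $0.104<|k-b|<0.38$. Here $r_1<-0.1$ and $r_2>0.1$, while $l_1$ and $l_2$ have the same sign and exceed $0.1$ in modulus. The number of negative eigenvalues is odd, so there is no contribution.

(iii) $|k-b|\le0.104$. Here $\lambda_1\le r_1\le-0.376$, $\lambda_4\ge r_2\ge0.376$ and $|\lambda_{2,3}|\le0.208$. Let $v_r$ and $v_l$ be the upper and lower halves of a normalized eigenvector for $\lambda_2$ or $\lambda_3$. The eigenvalue equation gives $\|v_r\|\le(0.1/0.168)\|v_l\|$. Hence $\partial_k\lambda_{2,3}=\|v_r\|^2-\|v_l\|^2\le-0.47$. This part of $K$ is therefore an interval, of length $\ell$ say, on which $\lambda_3-\lambda_2\ge0.47\ell$. It contributes at most $0.504^2\cdot(2/0.376)/0.47<3$.

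The sum is below $13$, and integration over $D^2$ gives $\delta\le26\,\varepsilon D^2$.

\begin{thebibliography}{99}
\bibitem{migdal} A. B. Migdal, Rev. Mod. Phys. {\bf 50}, 107 (1978).
\bibitem{ek} D. Ebert and K. G. Klimenko, J. Phys. G {\bf 32}, 599 (2006); Eur. Phys. J. C {\bf 46}, 771 (2006).
\bibitem{abuki} H. Abuki, R. Anglani, R. Gatto, M. Pellicoro and M. Ruggieri, Phys. Rev. D {\bf 79}, 034032 (2009).
\bibitem{kkz18} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, Phys. Rev. D {\bf 97}, 054036 (2018); Phys. Rev. D {\bf 98}, 054030 (2018).
\bibitem{source} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, ``Dense baryonic matter with chiral imbalance and charged pion condensation,'' arXiv:2005.04649.
\bibitem{long} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, ``Electrical neutrality and $\beta$-equilibrium conditions in dense quark matter: generation of charged pion condensation by chiral imbalance,'' arXiv:2005.05488.
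\bibitem{two} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, ``The phase structure of two color QCD and charged pion condensation phenomenon,'' arXiv:2105.05670.
\bibitem{csc23} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, ``Dual properties of dense quark matter with color superconductivity phenomenon,'' arXiv:2310.08211.
\bibitem{csc24} T. G. Khunjua, K. G. Klimenko and R. N. Zhokhov, ``Charged pion condensation and color superconductivity phenomena in chirally asymmetric dense quark matter,'' arXiv:2406.08470.
\bibitem{son} D. T. Son and M. A. Stephanov, Phys. Rev. Lett. {\bf 86}, 592 (2001).
\bibitem{braguta} V. V. Braguta and A. Yu. Kotov, Phys. Rev. D {\bf 93}, 105025 (2016).
\end{thebibliography}

\end{document}
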